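\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Non-oscillating wavefronts with a prescribed number of extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ivanov, Gomez and Trofimchuk found a Mackey--Glass type diffusive equation whose wavefronts are non-monotone and non-oscillating for speeds in an interval $[c_*,c^*]$, and slowly oscillating for larger speeds. We determine all delays $h$ and all intervals for which this can happen: the only restriction is an explicit inequality $c^*\ge c_\flat(h)$. Under it, the wavefronts can be given any number of extrema, and this number can be made to increase by one at each of finitely many prescribed speeds. We also settle the two conjectures which close their paper. A birth function with three linear segments allows at most one extremum on a non-oscillating front, whereas four segments allow any number.
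\end{abstract}

\section{Introduction and main results}

We study the shapes of traveling waves of the delayed population model
\begin{equation}\label{pde}
u_t(t,\mathbf x)=\Delta u(t,\mathbf x)-u(t,\mathbf x)+g(u(t-h,\mathbf x)),\qquad u\ge0,\quad \mathbf x\in\R^d,\quad h>0.
\end{equation}
A positive bounded solution $u=\phi(ct+\nu\cdot\mathbf x)$, $c>0$, $|\nu|=1$, with $\phi(-\infty)=0$ is a \emph{semi-wavefront}. It is a \emph{wavefront} if $\phi(+\infty)$ equals the positive equilibrium $\kappa$. Uniqueness is always meant up to translation. The standard hypotheses on the birth function are the following.
\begin{description}
\item[(UM)] $g:\R_+\to\R_+$ is continuous, strictly increasing on $[0,\theta]$ and strictly decreasing on $[\theta,\infty)$. Moreover $g(0)=0$, $g(\kappa)=\kappa$, $g'(0)>1$, $g'(\kappa)<1$, and $(g(x)-x)(\kappa-x)>0$ for $x\ne0,\kappa$.
\item[(FC)] $(g(x)-\kappa)(x-\kappa)<0$ for $x\in[g^2(\theta),g(\theta)]\setminus\{\kappa\}$, where $g^2=g\circ g$.
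\end{description}
Profiles never exceed $g(\theta)$. For this reason, the words ``piecewise linear'' and all counts of segments refer to the graph of $g$ over $[0,g(\theta)]$. We shall use three known facts (see also \cite{TAT} for the non-local versions of (i) and (iii)).

\begin{proposition}\label{known}
Assume {\bf(UM)} and $g'(\kappa)<0$.

(i) \cite{TT,TTT} If $g(x)\le g'(0)x$ for $x\ge0$, then a semi-wavefront of speed $c$ exists if and only if $c\ge c_*$. Here $c_*$ is the least $c$ for which $\chi_0(z)=c^{-2}z^2-z-1+g'(0)e^{-zh}$ has a positive zero.

(ii) \cite[Theorem 1]{TTT} Every wavefront satisfies $\phi'>0$ near $-\infty$.

(iii) \cite[Lemma 25]{TTT} If $\chi_\kappa(z)=c^{-2}z^2-z-1+g'(\kappa)e^{-zh}$ has no negative zero, then no wavefront of speed $c$ is eventually monotone.
\end{proposition}

It is also proved in \cite{TTT} that, under {\bf(FC)}, a profile which is not eventually monotone oscillates slowly in the following sense.

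\begin{definition}
Let ${\rm sc}(t)$ be the number of sign changes in the ordered list formed by the values of $\phi-\kappa$ on $[t-ch,t]$, followed by $\phi'(t)$. The profile $\phi$ \emph{oscillates slowly} if $\phi-\kappa$ changes sign at arbitrarily large $t$ and ${\rm sc}(t)\in\{1,2\}$ for all large $t$.
\end{definition}

Whether an eventually monotone profile can fail to be monotone was decided by Ivanov, Gomez and Trofimchuk.

\begin{proposition}[\cite{IGT}]\label{igt}
For $h=2$, $c_*=0.712\dots$ and $c^*=0.751\dots$, there is a function $g$ with three linear segments, satisfying {\bf(UM)} and {\bf(FC)}, with the following properties. Equation \eqref{pde} has a unique wavefront for each $c\ge c_*$ and none for $c<c_*$. The profile is non-monotone but eventually monotone for $c\in[c_*,c^*]$, and it oscillates slowly for $c>c^*$.
\end{proposition}

Later, fast non-monotone non-oscillating fronts were found for Nicholson's equation with small delays \cite{CHKNT} and for food-limited models \cite{HKNT}. These works prove that the profile overshoots $\kappa$, but they do not determine the number of its extrema. To our knowledge, no non-oscillating front of \eqref{pde} with two or more extrema has been exhibited. At the end of \cite{IGT} it is conjectured that three segments can produce two critical points, and that they cannot produce more than two.

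Our main result describes all the data $(h,c_*,c^*)$ for which the scenario of Proposition \ref{igt} is possible, and it prescribes the number of extrema at every speed. Put
\[
K(c)=\max_{z\le0}\,(c^{-2}z^2-z-1)e^{zh},\qquad 0<c\le\infty .
\]
This function is continuous and strictly decreasing from $+\infty$ to $K(\infty)=e^{-1-h}/h$. For $g'(\kappa)<0$, the function $\chi_\kappa$ has a negative zero exactly when $|g'(\kappa)|\le K(c)$. Let $\omega_0\in(\pi/(2h),\pi/h)$ solve $\tan\omega_0h=-\omega_0$. Then $k_H=\sqrt{1+\omega_0^2}$ is the Hopf value of $k$ for $y'(t)=-y(t)-ky(t-h)$. Since $k_H>K(\infty)$, the equation
\[
K(c_\flat)=k_H
\]
defines a positive number $c_\flat=c_\flat(h)$. For instance, $c_\flat(2)\approx0.30$.

\begin{thm}\label{main}
Let $h>0$ and $0<c_*<c^*\le\infty$, with $c^*\ge c_\flat(h)$. Take any integers $N_0,m\ge0$ and any speeds $c_*<c_1<\dots<c_m<c^*$. Then there is a piecewise linear $g$ satisfying {\bf(UM)} and {\bf(FC)} such that:

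a) equation \eqref{pde} has a unique wavefront for each $c\ge c_*$ and none for $c<c_*$;

b) for each finite $c\in[c_*,c^*]$, the profile is eventually monotone and has exactly
\[
N_0+\#\{i:\ c_i<c\}
\]
critical points; they are non-degenerate, and are alternately maxima above $\kappa$ and minima below $\kappa$;

c) for each $c>c^*$, the profile oscillates slowly.

\noindent
The function $g$ can also be chosen $C^\infty$-smooth. Conversely, if some $g$ satisfying {\bf(UM)} admits a slowly oscillating wavefront for every $c>c^*$, then $c^*\ge c_\flat(h)$.
\end{thm}

In particular, take $c^*=\infty$ and $m=0$. For every delay, every minimal speed and every $N_0$, we obtain an equation \emph{all} of whose wavefronts have exactly $N_0$ extrema.

The next theorem disproves the first conjecture of \cite{IGT} and proves the second with the optimal bound.

\begin{thm}\label{segments}
(i) Assume {\bf(UM)} with $\theta<\kappa$, and let $g$ have at most three linear segments. Then every eventually monotone wavefront has at most one critical point.

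(ii) Let $h,c_*>0$ satisfy $K(c_*)<1$, and let $N_0\ge1$. Then there are a finite $c^*>c_*$ and a function $g$ with at most four linear segments, satisfying {\bf(UM)} and {\bf(FC)}, for which a), b), c) hold with $m=0$.
\end{thm}

The birth function in Theorem \ref{main} descends to $\kappa$ by steps of rapidly decreasing size, placed alternately on the two sides of $\kappa$. Each step pushes the profile across $\kappa$ when the speed exceeds a threshold attached to that step.

Several ingredients have predecessors. The explicit form of the leading edge is taken from \cite{IGT}, and uniqueness for tent-shaped $g$ was studied in \cite{TTT}. The obstruction to fast fronts which gives the converse statement is also due to \cite{TTT}. Lemma \ref{shape} is modelled on the behaviour of monotone cyclic feedback systems \cite{MS}. Lemma \ref{conv} uses the multiplier method of Popov and of Zames and Falb \cite{ZF}; see \cite{ZTCH} for related results on control systems with delay.

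\section{Proof of Theorem \ref{main}}

\subsection{The shape of a profile}

Set $\ep=c^{-2}$ and $x(t)=\phi(ct)$. Then
\begin{equation}\label{eq}
\ep x''(t)-x'(t)-x(t)+\Gamma(t-h)=0,\qquad \Gamma(t):=g(x(t)).
\end{equation}
Define $a>1$ and $b>0$ by $a-b=1$, $ab=\ep$. Both numbers decrease as $c$ grows. Write $y=x-\kappa$ and $f(y)=g(\kappa+y)-\kappa$. For bounded solutions, \eqref{eq} is equivalent to
\begin{equation}\label{sys}
ay'=v-y,\qquad v(t)=\frac1b\int_t^\infty e^{(t-s)/b}f(y(s-h))\,ds .
\end{equation}
In particular, $x\le g(\theta)$ and $|x'|\le g(\theta)$.

Let $\mathcal Lw=\ep w''-w'-w$. Variation of constants, with the kernel $(e^{t/b}-e^{-t/a})/(a+b)$, gives two elementary facts.
\begin{description}
\item[(E1)] If $\mathcal Lw\ge0$ on $[s,s']$ and $w(s),w'(s)\ge0$, then $w,w',w''\ge0$ on $[s,s']$. Moreover $w(s'),w'(s')>0$ unless $w\equiv0$ there.
\item[(E2)] If $w(s)=w'(s)=0$ and $\mathcal Lw>0$ just to the left of $s$, then $w>0$ just to the left of $s$.
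\end{description}

\begin{lemma}\label{escape}
Assume {\bf(UM)} and let $x$ be a semi-wavefront. There is no $s$ such that $x(s)\ge\kappa$, $x'(s)\ge0$, and $\Gamma\le x(s)$, $\Gamma\not\equiv x(s)$ on $[s-h,s]$. The same is true with all three inequalities reversed.
\end{lemma}

\begin{proof}
By (E1) applied to $x-x(s)$, the function $x$ is non-decreasing on $[s,s+h]$ and $x'(s+h)>0$. Afterwards, as long as $x'>0$, we have $\kappa\le x(t-h)\le x(t)$. Hence $\Gamma(t-h)\le x(t)$ and $\ep x''\ge x'$. Thus $x$ is unbounded, a contradiction. The reversed case is symmetric.
\end{proof}

\begin{lemma}\label{comp}
Let $y,Y$ be bounded on $[s-h,\infty)$, and let $F$ be non-increasing on an interval containing their values. Suppose that
\[
\mathcal Ly+F(y(t-h))\le0\le\mathcal LY+F(Y(t-h)),\qquad t\ge s .
\]
If $y\le Y$ on $[s-h,s]$ and $y'(s)\le Y'(s)$, then $y=Y$ on $[s,\infty)$.
\end{lemma}

\begin{proof}
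Apply (E1) to $w=Y-y$ on successive intervals of length $h$. We obtain $w,w'\ge0$ and $\ep w''\ge w$ on $[s,\infty)$. Since $w$ is bounded, it vanishes there.
\end{proof}

We often use the following special case. Let $0<k\le K(c)$, and let $\lambda<0$ solve $\ep\lambda^2-\lambda-1=ke^{-\lambda h}$. Taking $F(y)=-ky^+$ and $Y=Ce^{\lambda t}$, we get:
\begin{description}
\item[(T)] Let $y$ be bounded, with $\mathcal Ly\le ky^+(t-h)$ for $t\ge s$. If $s$ is a critical point of $ye^{-\lambda t}$ at which this function attains a positive maximum over $[s-h,s]$, then $y>0$ on $[s,\infty)$.
\end{description}

When $\theta<\kappa$, we normalize $x$ so that $t=0$ is the first time at which $x=\theta$. We put $\sigma_j=(-1)^{j+1}$, $s_0=0$ and $s_{-1}=t_0=-\infty$.

\begin{lemma}\label{shape}
Assume {\bf(UM)} with $\theta<\kappa$. Let $x$ be a semi-wavefront with $x'>0$ near $-\infty$.

(i) The first critical point $s_1$, if it exists, satisfies $\Gamma(s_1-h)\ge x(s_1)>\kappa$. If $g^2(\theta)>\theta$, then $x>\theta$ on $(0,\infty)$.

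(ii) Suppose that $x>\theta$ on $(0,\infty)$. Then the critical points form a finite (possibly empty) or unbounded sequence $s_1<s_2<\dots$, with $\sigma_jy(s_j)>0>\sigma_jy''(s_j)$. The function $y$ has one zero $t_j$ in each $(s_{j-1},s_j)$ and no other zeros, and
\begin{equation}\label{inter}
t_{j-1}<s_j-h<t_j .
\end{equation}
If the sequence is finite, then $x(+\infty)=\kappa$. Otherwise the profile oscillates slowly.
\end{lemma}

\begin{proof}
(i) Since $x''(s_1)\le0$, we have $\Gamma(s_1-h)\ge x(s_1)$. If $x(s_1)\le\kappa$, then also $\Gamma(s_1)\ge x(s_1)$. By unimodality $\Gamma\ge x(s_1)$ on $[s_1-h,s_1]$, contrary to Lemma \ref{escape}.

Now let $g^2(\theta)>\theta$, and suppose that $x$ first returns to $\theta$ at $s>s_1$. Then $\Gamma\ge\min\{\kappa,g^2(\theta)\}>\theta$ on $[s_1-h,s]$, which again contradicts Lemma \ref{escape}.

(ii) We prove the sign conditions, together with $s_j-h>s_{j-2}$, by induction. Let $s=s_j$ be the first critical point after $s_{j-1}$. Note that $\sigma_i\Gamma$ is strictly decreasing on $(s_{i-1},s_i)$ for $0\le i\le j$. We treat $\sigma_j=1$, the other case being symmetric. Then $\Gamma(s-h)\ge x(s)$, and for $j\ge2$
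\[
\Gamma(s-h)\ge x(s)>x(s_{j-1})>\Gamma(s_{j-1}-h).
\]
Since $s_{j-1}-h>s_{j-3}$ and $\Gamma$ decreases on $(s_{j-3},s_{j-2}]$, this forces $s-h>s_{j-2}$. Hence the minimum of $\Gamma$ over $[s-h,s]$ is attained at an endpoint. As in (i), Lemma \ref{escape} excludes $x(s)\le\kappa$.

Suppose that $x''(s)=0$, that is, $\Gamma(s-h)=x(s)$. If $s-h\ge s_{j-1}$, then $\Gamma\le x(s)$ on $[s-h,s]$, contrary to Lemma \ref{escape}. If $s-h<s_{j-1}$, then $\Gamma(t-h)<x(s)$ for $t$ just to the left of $s$. By (E2), $x>x(s)$ there, which is false. This completes the induction, and it shows that critical points cannot accumulate.

After a last critical point, $x$ tends monotonically to a positive equilibrium, hence to $\kappa$. This gives the description of the zeros. By \eqref{eq}, $\sigma_j(\Gamma(s_j-h)-\kappa)>0$. Therefore $\sigma_jy(s_j-h)<0$; for even $j$ we use here that $x(s_j-h)>\theta$. Together with $s_j-h>s_{j-2}$, this proves \eqref{inter}.

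Finally, let $s_j\le t<s_{j+1}$. By \eqref{inter}, $t-h>t_{j-1}$. If $t=s_j$, the interval $[t-h,t]$ carries exactly one sign change of $y$. If $s_j<t\le t_{j+1}$, it carries at most one, and $y'(t)$ adds one. If $t>t_{j+1}$, it carries one or two, and $y'(t)$ adds none. So the total is always $1$ or $2$.
\end{proof}

In the situation of (ii), we write $N\in\{0,1,\dots,\infty\}$ for the common number of critical points of $x$ and zeros of $y$.

\subsection{Uniqueness and convergence}

Fix $h$ and $c_*$, and put
\[
k_1=\max_{z\ge0}\,(1+z-c_*^{-2}z^2)e^{zh}>1 .
\]
Let $\mathcal G$ be the class of Lipschitz functions satisfying {\bf(UM)} with
\[
\theta<\kappa=1,\qquad g'(1)<0,\qquad g(x)=k_1x\ \text{ on }[0,\theta],\qquad g^2(\theta)>\theta .
\]
These functions satisfy {\bf(FC)}. By Proposition \ref{known}(i), they admit semi-wavefronts exactly for $c\ge c_*$.

\begin{lemma}\label{uniq}
(i) For $g\in\mathcal G$ and $c\ge c_*$, the semi-wavefront is unique, and Lemma \ref{shape}(ii) applies to it.

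(ii) It depends continuously in $C^1_{loc}$ on $(c,g)$, where $\mathcal G$ carries the uniform norm. In particular, each condition $N\ge j$ is open.

(iii) Let $g,\tilde g\in\mathcal G$ have the same $\theta$ and Lipschitz constants at most $L$. Let $c,\tilde c$ lie in a compact set $J\subset(c_*,\infty)$. Then
\[
|x-\tilde x|\le C\big(|\ep-\tilde\ep|+\|g-\tilde g\|_\infty\big)\quad\text{on }[0,T],\qquad C=C(h,c_*,\theta,L,J,T).
\]
\end{lemma}

\begin{proof}
Let $0<\mu_2\le\mu_1$ be the real zeros of $\chi_0$. All other zeros have real part less than $\mu_2$. Indeed, let $z$ be non-real. If $\mu_2\le\Re z\le\mu_1$, then $|(1+az)(1-bz)|>k_1|e^{-zh}|$. If $\Re z\ge\mu_1$, then $\Im\chi_0(z)/\Im z>\chi_0'(\Re z)\ge0$.

On $(-\infty,0]$, $x$ is a bounded solution of a linear autonomous equation, so it is a finite sum of eigensolutions \cite{HL}. Non-real eigenvalues would dominate at $-\infty$ and destroy positivity. Hence, for some $p$,
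\begin{equation}\label{edge}
x(t)=\theta e^{\mu_2t}+p\,\Theta(t),\quad t\le0,\qquad \Theta(t)=\frac{e^{\mu_1t}-e^{\mu_2t}}{\mu_1-\mu_2},
\end{equation}
where $\Theta=te^{\mu_1t}$ if $\mu_1=\mu_2$. Positivity now gives $x'>0$ near $-\infty$. By Lemma \ref{shape}(i), $x>\theta$ on $(0,\infty)$.

(i) The number $p$ determines $x$. Suppose that two semi-wavefronts have $p>\tilde p$, and let $w=x-\tilde x$. Then $w\le0$ on $[-h,0]$, $w(0)=0<w'(0)$, and
\[
\mathcal Lw=g(\tilde x(t-h))-g(x(t-h)).
\]
The right side is non-negative on $[0,h]$, because $g$ increases on $[0,\theta]$. It stays non-negative as long as $w\ge0$, because $g$ decreases on $[\theta,\infty)$. By (E1), $w$ is unbounded, a contradiction.

(ii) By \eqref{eq} and \eqref{sys}, the profiles along a convergent sequence of parameters are precompact in $C^1_{loc}$. Any limit is a bounded non-negative solution which is non-decreasing on $(-\infty,0]$ and equals $\theta$ at $0$. It is therefore a semi-wavefront, and (i) identifies it. Openness follows because the zeros of $y$ are simple.

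(iii) Let $\zeta=|\ep-\tilde\ep|+\|g-\tilde g\|_\infty$ and $w=x-\tilde x$, and assume $p\ge\tilde p$. The quantities $p$, $\tilde p$, $\tilde x''$ are bounded, and $\mu_1,\mu_2$ are smooth functions on $J$. Thus $w=(p-\tilde p)\Theta+O(\zeta)$ in $C^1[-h,0]$, and $w(0)=0$. As in (i), $\mathcal Lw\ge-C\zeta$ for $t\ge0$ as long as $w\ge0$ on $[0,t]$. If $w'(0)>C\zeta$, then $w'$ increases forever, which is impossible. Hence $p-\tilde p=O(\zeta)$, and Gronwall's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{conv}
Let $\ep>0$, and let $y$ be a bounded solution of $\mathcal Ly+f(y(t-h))=0$, where $f(0)=0$. Suppose that, for $t\ge T$, $y$ stays in an interval containing $0$ on which $f$ is non-increasing with Lipschitz constant $k\le k_H$. Then $y(+\infty)=0$.
\end{lemma}

\begin{proof}
Put $q=h/(1+h)$. We first show that
\[
P_0(\omega):=1+q\omega^2+k(\cos\omega h-q\omega\sin\omega h)\ge0,\qquad\omega\in\R .
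\]
As $P_0$ is even in $\omega$ and affine in $k$, we may take $\omega\ge0$ and $k=k_H$. With $s=\omega h$,
\[
\Pi(s):=h(1+h)P_0=h(1+h)+s^2+hk_H\big((1+h)\cos s-s\sin s\big).
\]
At $\hat s=\omega_0h$ we have $k_H\cos\hat s=-1$ and $hk_H\sin\hat s=\hat s$, so that $\Pi(\hat s)=\Pi'(\hat s)=0$. The function
\[
\Pi'(s)/s=2-hk_H\big((2+h)s^{-1}\sin s+\cos s\big)
\]
increases on $(0,\pi]$ and is positive on $[\pi,3\pi/2]$. Hence $\Pi\ge0$ on $[0,3\pi/2]$. For $s\ge3\pi/2$ we have $(hk_H)^2=h^2+\hat s^2\le h^2+s^2-1$, and so
\[
(hk_H)^2\big((1+h)^2+s^2\big)\le(h^2+s^2)\big((1+h)^2+s^2\big)-s^2=\big(h(1+h)+s^2\big)^2 .
\]
Thus $\Pi\ge0$ there as well.

Set $A(\omega)=(1+ia\omega)(1-ib\omega)$. Since $P_0(0)>0$, there is $\gamma>0$ such that
\begin{equation}\label{freq}
\Re\big[(1-iq\omega)(A+ke^{-i\omega h})\big]=P_0(\omega)+\ep\omega^2\ge\gamma(1+b^2\omega^2).
\end{equation}

Multiply $y$ by a smooth cut-off with values in $[0,1]$, equal to $1$ on $[T+1,T']$ and supported in $[T,T'+1]$, whose derivatives are bounded independently of $T'$. Call the product $Y$, and put $U=-f(Y)$ and $W=kY-U$. Then $E=\mathcal LY-U(\cdot-h)$ is bounded in $L^2$ independently of $T'$. Taking Fourier transforms,
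\[
A\widehat W=-(A+ke^{-i\omega h})\widehat U-k\widehat E .
\]
Both $U$ and $W$ are non-decreasing functions of $Y$ which vanish at $0$. Therefore
\[
\int UW\ge0,\qquad\int UW'=0,\qquad\int U(t)\big(W(t)-W(t-s)\big)\,dt\ge0\quad(s\in\R).
\]
To see the last inequality, bound $U(t)W(t-s)$ by $U^+(t)W^+(t-s)+U^-(t)W^-(t-s)$. Then use the layer-cake formula, noting that the superlevel sets of $U^\pm$ and $W^\pm$ are nested.

Consider the multiplier
\[
M(\omega)=\frac{(1+ia\omega)(1-iq\omega)}{1+ib\omega}=1-\frac{aq}{b}\,i\omega+\frac{b+q}{b^3}\int_0^\infty e^{-s/b}(1-e^{-i\omega s})\,ds .
\]
By Plancherel's theorem, $\Re\int M\widehat W\,\overline{\widehat U}\ge0$. The quotient $M/A=(1-iq\omega)/(1+b^2\omega^2)$ is bounded, so \eqref{freq} yields $\gamma\|U\|_2^2\le C\|E\|_2\|U\|_2$. Thus $\|U\|_2$ is bounded independently of $T'$, and so is $\|Y\|_2\le\|U\|_2+\|E\|_2$. Hence $y\in L^2(T,\infty)$. As $y'$ is bounded, $y(+\infty)=0$.
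\end{proof}

\subsection{A staircase birth function}

Take the data of Theorem \ref{main}, and put $k=K(c^*)$ and $n=N_0+m$. The function
\[
\Lambda(c)=\frac1a\int_0^he^{s/a}\big(1-e^{(s-h)/b}\big)\,ds
\]
is continuous and strictly increasing, with $\Lambda(\infty)=e^h-1$. Choose $\delta_0>0$ such that the numbers
\[
\Lambda(c_*)/2,\quad\Lambda(c_*),\quad\Lambda(c_1),\ \dots,\ \Lambda(c_m),\quad\Lambda(c^*)
\]
are at least $2\delta_0$ apart, and set $\delta=\delta_0e^{-3h}/5$. Let $\xi^0_j=\Lambda(c_*)/2$ for $0\le j<N_0$, and $\xi^0_{N_0+i-1}=\Lambda(c_i)$ for $1\le i\le m$. The positions of the steps are chosen from the cube
\[
Q=\{\xi=(\xi_0,\dots,\xi_{n-1}):\ \xi_j=\xi_j^0\text{ for }j<N_0,\quad|\xi_j-\xi_j^0|\le\delta\text{ for }j\ge N_0\}.
\]

Fix two piecewise linear functions $R$ and $S$. The function $R$ is non-decreasing, with $R=0$ on $(-\infty,-1]$ and $R=1$ on $[0,\infty)$. The function $S$ is odd, satisfies $0\le S'\le1$ and $S(u)=u$ for $|u|\le1$, and is constant on $[2,\infty)$. For small $\rho>0$ let
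\[
H_j=\rho^{j+1},\qquad\ell_j=\rho^{j+1/2},\qquad0<\eta\le H_n<k,
\]
and define
\begin{equation}\label{stair}
f(y)=-\eta y-(k-\eta)H_nS\Big(\frac y{H_n}\Big)-\sum_{j=0}^{n-1}\sigma_jH_jR\Big(\frac{\sigma_jy-\xi_jH_j}{H_{j+1}}\Big).
\end{equation}
Put $g(x)=\min\{k_1x,\,1+f(x-1)\}$ on $[0,2]$. Continue it, independently of $\xi$, as a positive decreasing Lipschitz function.

Below, $\rho$ is sufficiently small, and the constants in $O(\cdot)$ do not depend on $\rho$, $\eta$, $\xi\in Q$ or $c\ge c_*$. Note that $1<a\le a(c_*)$ and $b\le b(c_*)$. We have $\theta=1/k_1+O(\rho)$ and $g^2(\theta)=1+O(\rho)$. Hence $g\in\mathcal G$, with $g'(1)=-k$. For $t\ge0$ the profile sees only the branch \eqref{stair}. This allows us to use the symmetry $y\mapsto-y$, $f(y)\mapsto-f(-y)$ to fix signs.

We call a value $y$ \emph{$j$-small} if the terms with indices $0,\dots,j-1$ of the sum in \eqref{stair} vanish at $y$. For such values $f(y)=O(H_j)$. If $j<n$, then $f(y)$ equals the contribution of the $j$-th term up to $O(H_{j+1})$.

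We say that the wave \emph{enters stage $j$ with sign $\sigma$ at time $T_j\ge4h$} if $\sigma y(T_j)=\ell_j$ and $y(t)$ is $j$-small for all $t\ge T_j-4h$. In that case \eqref{sys} gives
\begin{equation}\label{free}
ay'=-y+O(H_j),\qquad y(t)=\sigma\ell_je^{-(t-T_j)/a}+O(H_j),\qquad t\ge T_j-3h .
\end{equation}
Here $H_j=\sqrt\rho\,\ell_j$ is much smaller than $\ell_j$.

\begin{lemma}\label{stage}
The wave enters stage $0$ with sign $\sigma_0=-1$, and $y$ has no zero before $T_0$. Suppose that it enters stage $j$ with sign $\sigma$.

(i) If $j<n$, $\sigma=\sigma_j$ and $\Lambda(c)\ge\xi_j+\delta$, then it enters stage $j+1$ with sign $\sigma_{j+1}$, and $y$ has exactly one zero in $[T_j,T_{j+1}]$.

(ii) If $j<n$, and either $\sigma=-\sigma_j$ or $\Lambda(c)\le\xi_j-\delta$, then it enters stage $j+1$ with sign $\sigma$, and $y$ has no zero in $[T_j,T_{j+1}]$.

(iii) If $j=n$ and $c\le c^*$, then $y$ has no zero after $T_n$.

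\noindent
The entrance times obtained in this way are $O(|\ln\rho|)$.
\end{lemma}

\begin{proof}
We have $v\le O(\rho)$ everywhere, so $y(t)\le(\theta-1)e^{-t/a}+O(\rho)$ for $t\ge0$. Also $v=O(\rho)$ for $t\ge h$. Hence the first time $T_0$ at which $y=-\ell_0$ satisfies $4h<T_0=O(|\ln\rho|)$. In the rest of the proof we take $\sigma=1$.

\emph{Case $j<n$, $\sigma_j=1$.} For $t\ge T_j$ we have $ay'\le-y+O(H_{j+1})$. So $y$ first reaches $\xi_jH_j$ at a time $T=T_j+O(|\ln\rho|)$, and $T>T_j+h$ by \eqref{free}. It then falls below $\xi_jH_j-H_{j+1}$ within a time $O(\rho)$, and it stays below that level. Consequently,
\[
f(y(t))=-H_j\mathbf 1_{\{t\le T\}}+O(H_j)\mathbf 1_{[T,T+O(\rho)]}+O(H_{j+1}),\qquad t\ge T-h .
\]
The middle term has $L^1$-norm $O(H_{j+1})$, and so has its contribution to $v$. Substituting in \eqref{sys}, we find for $t\ge0$
\begin{equation}\label{kick}
y(T+t)=H_je^{-t/a}\Big(\xi_j-\frac1a\int_0^{\min\{t,h\}}e^{s/a}\big(1-e^{(s-h)/b}\big)\,ds\Big)+O(H_{j+1}).
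\end{equation}
The bracket decreases from $\xi_j$ to the value $\xi_j-\Lambda(c)$, which it keeps for $t\ge h$.

Suppose that $|\xi_j-\Lambda(c)|\ge\delta$. On $[T+h,T+5h]$, the function $y$ then has the sign of $\xi_j-\Lambda(c)$, and $|y|>\ell_{j+1}$. For $t\ge T+h$ it is $(j+1)$-small, so $v=O(H_{j+1})$ for $t\ge T+2h$. Hence $|y|$ descends to $\ell_{j+1}$ at a time $T_{j+1}>T+5h$, with $T_{j+1}-T=O(|\ln\rho|)$.

If $\xi_j>\Lambda(c)$, formula \eqref{kick} excludes zeros in $[T,T+h]$. If $\xi_j<\Lambda(c)$, the number of zeros there is odd. It is at most two, because \eqref{inter} gives $t_{i+2}>s_{i+1}>t_i+h$. So it equals one.

\emph{Case $j<n$, $\sigma_j=-1$.} Now $v\ge-O(H_{j+1})$ for $t\ge T_j$, whence $y(T_j+t)\ge\ell_je^{-t/a}-O(H_{j+1})$ for $t\ge0$. Thus $y$ is $(j+1)$-small from $T_j$ on. It descends to $\ell_{j+1}$ after a time which exceeds $4h$ and is $O(|\ln\rho|)$.

\emph{Case $j=n$, $c\le c^*$.} For $t\ge T_n$ we have $\mathcal Ly\le ky^+(t-h)$, and $k\le K(c)$. The root $\lambda$ in (T) satisfies
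\[
-(1+a\lambda)=\frac{ke^{h|\lambda|}}{1+b|\lambda|}\ge k\min\{1,h/b(c_*)\}.
\]
By \eqref{free}, $y'>\lambda y$ on $[T_n,T_n+h]$. Suppose that $y$ has a first zero $t'>T_n$. Then the maximum of $ye^{-\lambda t}$ over $[T_n,t']$ is attained in $(T_n+h,t')$, contrary to (T).
\end{proof}

Since $\xi_0\le\dots\le\xi_{n-1}$, Lemma \ref{stage} gives
\begin{equation}\label{count}
N(c,\xi)=\#\{j:\xi_j<\Lambda(c)\}\quad\text{if }c\in[c_*,c^*]\text{ and }|\Lambda(c)-\xi_j|\ge\delta\text{ for all }j .
\end{equation}

\subsection{The transitions}

The speeds not covered by \eqref{count} lie in the disjoint compact intervals
\[
J_j=\{c:\ |\Lambda(c)-\xi_j^0|\le2\delta\}\subset(c_*,c^*),\qquad N_0\le j<n .
\]
For $(c,\xi)\in J_j\times Q$, the wave enters stage $j$ with sign $\sigma_j$, after exactly $j$ zeros. By \eqref{count}, $N=j$ at the left end of $J_j$ and $N=j+1$ at its right end.

\begin{lemma}\label{trans}
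(i) $N\le j+1$ on $J_j\times Q$.

(ii) For each fixed small $\rho$ there is $B\ge1$ such that the following holds for all small $\eta$. If $(c,\xi),(\tilde c,\tilde\xi)\in J_j\times Q$, $N(\tilde c,\tilde\xi)=j$ and $\ep-\tilde\ep>B|\xi-\tilde\xi|$, then $N(c,\xi)=j$.
\end{lemma}

\begin{proof}
We use the tail of a faster wave as a barrier. Let $Y=\tilde x-1$ correspond to some $(\tilde c,\tilde\xi)$. Suppose that it has exactly $i$ critical points, and fix signs so that it is eventually positive. Then $Y$ decreases to $0$ on $[\tilde s_i,\infty)$; we write $Y^{-1}$ for its inverse there. By \eqref{sys}, $\tilde v$ is negative and increasing on $[\tilde s_i+h,\infty)$. On this half-line,
\begin{equation}\label{barrier}
\tilde a^2Y''\ge-\tilde aY'\ge|\tilde v|,\qquad\mathcal LY+f(Y(t-h))=(\ep-\tilde\ep)Y''+(f-\tilde f)(Y(t-h)).
\end{equation}
In both parts of the proof we consider the function $D(t)=Y^{-1}(y(t))-t$.

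(i) Fix signs so that $\sigma_{j+1}=1$. Take $\tilde\xi=\xi$ and $\Lambda(\tilde c)=\xi_j^0+\delta_0$. Then $\tilde c>c$, and $N(\tilde c,\xi)=j+1$ by \eqref{count}. Let $T,\tilde T$ be the times appearing in \eqref{kick} for the two waves. We have $\tilde t_{j+1}<\tilde T+h$, so \eqref{inter} gives $\tilde s_{j+1}+h<\tilde T+3h$. The mirror image of \eqref{kick} yields
\[
Y(\tilde T+3h)\ge(4\delta-O(\rho))H_j>(3\delta+O(\rho))H_j\ge\sup_{t\ge T}y(t).
\]

Suppose that $t_{j+2}$ exists. Then $D$ is defined on $(t_{j+1},t_{j+2})$ and tends to $+\infty$ at both ends. Let $s$ be a minimum point of $D$, and put $Z=Y(\cdot+D(s))$. Then
\[
s+D(s)>\tilde T+3h,\qquad y(s)=Z(s),\qquad y'(s)=Z'(s)<0 .
\]
So $s>s_{j+1}$, and $s-h>t_j$ by \eqref{inter}. Hence $y\le Z$ on $[s-h,s]$. By \eqref{barrier} and Lemma \ref{comp}, $y=Z>0$ on $[s,\infty)$, a contradiction.

(ii) Fix signs so that $\sigma_j=1$, and put $\zeta=\ep-\tilde\ep$. The positive constants $C,\gamma$ below may depend on $\rho$, but not on $\eta$, $B$ or the two points of $J_j\times Q$.

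By \eqref{free}, $\tilde s_j<\tilde T_j-3h$. Suppose that $t\ge\tilde T_j$ and $Y(t-h)\ge H_n$. Since $|Y'|\le2$, we have $|\tilde f(Y)|\ge kH_n/2$ on $[t-h,t-h+H_n/4]$. So \eqref{sys} and \eqref{barrier} give $Y''(t)\ge2\gamma$. Moreover, $f=\tilde f$ on $[0,H_n]$, and $|f-\tilde f|\le C\zeta/B$ everywhere. Choosing $B$ large, we obtain for $t\ge\tilde T_j$
\begin{equation}\label{strict}
\mathcal LY+f(Y(t-h))\ge\gamma\zeta\,\mathbf 1_{\{Y(t-h)\ge H_n\}} .
\end{equation}

Suppose that $t_{j+1}$ exists. On $[T_j,t_{j+1})$ the function $y$ decreases from $\ell_j$ to $0$, and $D\to+\infty$ at the right end. Let $s$ be the first point of this interval with $D'(s)\ge0$, and put $s'=s+D(s)$ and $Z=Y(\cdot+D(s))$. Then
\[
s'\ge\tilde T_j,\qquad y(s)=Z(s),\qquad y'(s)\le Z'(s).
\]
If $s\ge T_j+h$, then $D$ decreases on $[s-h,s]$, so $y\le Z$ there. Lemma \ref{comp} gives $y=Z>0$ on $[s,\infty)$, a contradiction.

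Now let $s<T_j+h$. By \eqref{free}, $y(s)\ge\ell_je^{-h}/2$ and $s'\le\tilde T_j+O(1)$. Thus $s,s'\le C$, and Lemma \ref{uniq}(iii) gives $|y-Y|\le C\zeta$ on $[0,\max\{s,s'\}]$. If $s'>s$, then \eqref{free} implies
\[
C\zeta\ge Y(s')-y(s')=y(s)-y(s')\ge\big(y(s)-O(H_j)\big)\big(1-e^{-(s'-s)/a}\big).
\]
If $s'<s$, the same estimate holds with the two waves interchanged. In either case $|D(s)|\le C\zeta$, and hence $|Z-y|\le C\zeta$ on $[s-h,s]$.

On $[s-h,s]$ the values of $y$ and $Z$ are comparable to $\ell_j$, and in that range $f$ has slope $-\eta$. So \eqref{strict} gives, for small $\eta$,
\[
\mathcal L(Z-y)\ge(\gamma-C\eta)\zeta>0\quad\text{on }[s,s+h].
\]
By (E1), $Z-y$ is non-negative on $[s,s+h]$, and it is positive with positive derivative at $s+h$. This contradicts Lemma \ref{comp} applied at $s+h$.
\end{proof}

\subsection{Completion of the proof}

\noindent\textbf{Statements a), b), c).}
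Fix $\rho$, then $B$, then $\eta$, so that Lemma \ref{trans} holds for all $N_0\le j<n$. By that lemma and Lemma \ref{uniq}(ii), there is $\hat c_j(\xi)\in J_j$ such that, on $J_j$,
\[
N=j\ \text{ for }c\le\hat c_j(\xi),\qquad N=j+1\ \text{ for }c>\hat c_j(\xi).
\]
Lemma \ref{trans}(ii) also shows that $\hat c_j(\xi)^{-2}$ is a Lipschitz function of $\xi$. By \eqref{count}, $|\Lambda(\hat c_j(\xi))-\xi_j|\le\delta$. Therefore
\[
\xi_j\mapsto\xi_j^0+\xi_j-\Lambda(\hat c_j(\xi)),\qquad N_0\le j<n,
\]
is a continuous map of $Q$ into itself. By Brouwer's theorem it has a fixed point. At that point $\hat c_{N_0+i-1}(\xi)=c_i$ for all $i$. (If $m=0$, then $Q$ is a single point and this step is void.) Together with \eqref{count} and Lemma \ref{shape}, this proves b). It also shows that the semi-wavefronts with $c\le c^*$ are wavefronts.

For $c>c^*$ the wave enters stage $n$, by Lemma \ref{stage}(i). On the interval of $n$-small values, $f$ has Lipschitz constant $k=K(c^*)\le k_H$. So $x(+\infty)=1$ by Lemma \ref{conv}. Since $k>K(c)$, Proposition \ref{known}(iii) and Lemma \ref{shape} give c). Statement a) now follows from Proposition \ref{known}(i) and Lemma \ref{uniq}(i).

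\medskip
\noindent\textbf{Smooth birth functions.}
Take $R$, $S$ and the continuation of $g$ smooth. Round off the corner at the maximum of $g$ by a strictly concave arc, independent of $\xi$, over an interval of length at most $H_n$. Let $\theta$ now denote the new maximum point. This modification keeps $g(x)\le k_1x$, and it changes $f$ only by $O(H_n)$ near $y=\theta-1$.

The linearity of $g$ on all of $[0,\theta]$ was needed only to obtain \eqref{edge}. That formula still holds near $-\infty$, so Lemma \ref{shape} applies. It holds on all of $(-\infty,0]$ provided that $x(-h)\le\theta-\rho$.

Suppose that $x(-h)>\theta-\rho$. Since $|x'|\le2$, there is $\tau\in(0,h)$, independent of $\rho$ and $c$, such that $\Gamma\ge(1+\theta)/2$ on $[-h-\tau,\infty)$. By \eqref{sys}, $ax'\ge(1-\theta)/2$ on $[-\tau,0]$. For small $\rho$ this gives $x(-h)<x(-\tau)<\theta-\rho$, a contradiction. So the preceding proof applies to the smooth function as well.

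\medskip
\noindent\textbf{Necessity of $c^*\ge c_\flat$.}
Let $g$ satisfy {\bf(UM)} and admit a slowly oscillating wavefront for each $c>c^*$. By \eqref{sys}, $\sup x\le\max_{[0,\sup x]}g$. Since $\sup x>\kappa$, this forces $\theta<\kappa$. Hence $k:=-g'(\kappa)\ge0$. It suffices to prove that $K(c^*)\le k\le k_H$.

Suppose that $k<K(c)$ for some $c>c^*$. Then $\mathcal Ly\le K(c)y^+(t-h)$ for large $t$. Far to the right, take a maximal interval $[\alpha,\beta]$ on which $y\ge0$, with $y\not\equiv0$ on it. Let $\lambda$ correspond to $K(c)$ in (T), and let $s$ maximize $ye^{-\lambda t}$ over $[\alpha,\beta]$. Then $y(s)>0>y'(s)$. As at most two sign changes are allowed, $y\le0$ on the part of $[s-h,s]$ to the left of $\alpha$. By (T), $y>0$ on $[s,\infty)$, a contradiction. Hence $k\ge K(c^*)>0$.

Suppose next that $k>k_H$. We claim that, for large $c$, $\chi_\kappa$ has no zero in
\[
\Sigma=\{z:\ \Re z\le0,\ |\Im z|\le2\pi/h\}.
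\]
Such zeros are bounded uniformly in $\ep\le1$, so it is enough to consider $\ep=0$. A real zero requires $k\le K(\infty)$. A zero $\alpha+is/h\in\Sigma$ with $s>0$ satisfies
\[
khe^{-\alpha h}\sin s=s,\qquad(1+\alpha)h=-s\cot s .
\]
These relations give, successively, $s<\pi$, $s\le\omega_0h$ and $k\le k_H$. This proves the claim.

Fix such a $c>c^*$. The wave satisfies $\mathcal Ly=k(t)y(t-h)$, where $k(t)$ is continuous and tends to $k>0$. We use the following lemma from \cite[Section 2.2]{CHKNT}. If a slowly oscillating solution of such an equation tends to $0$, and its derivative vanishes identically on no interval, then it does not decay faster than every exponential. The hypothesis on the derivative holds here. Indeed, if $x$ were constant on an interval $I$, then by \eqref{eq} it would be constant on $I-h$, $I-2h,\dots$, contrary to Proposition \ref{known}(ii).

Consequently there are $C$ and $r_i\to\infty$ with $\sup_{t\ge r_i-3h}|y(t)|\le C|y(r_i)|$. A subsequence of $y(r_i+\cdot)/y(r_i)$ converges locally uniformly to a bounded solution $w$ of $\mathcal Lw=kw(t-h)$, $t\ge-h$, with $w(0)=1$.

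If $w$ decayed faster than every exponential, it would vanish eventually \cite[Chapter 3, Theorem 3.1]{HL}, and then identically, because $k\ne0$. Also, each vertical line contains at most one conjugate pair of zeros of $\chi_\kappa$, because $|(1+az)(1-bz)|$ increases with $|\Im z|$. The expansion in eigensolutions \cite{HL} therefore gives
\[
w(t)=t^le^{\alpha t}\big(C_1\cos(\omega t+\vartheta)+o(1)\big),\qquad C_1\ne0,
\]
for some zero $\alpha+i\omega$ of $\chi_\kappa$ with $\alpha\le0$. By the claim, $|\omega|>2\pi/h$. So $w$ changes sign three times on some interval of length $h$. The same is then true of $y$ arbitrarily far to the right, which contradicts slow oscillation. \qed

\section{Proof of Theorem \ref{segments}}

The first assertion of the next lemma is a form of the sub-tangency criterion of \cite{GT}. Neither assertion requires {\bf(FC)}.

\begin{lemma}\label{one}
Assume {\bf(UM)} with $g'(\kappa)<0$, and let $0<k\le K(c)$. If $g(x)\le\kappa-k(x-\kappa)$ on $[0,\kappa]$, then a wavefront of speed $c$ has no critical point. If $g(x)\ge\kappa-k(x-\kappa)$ on $[\kappa,g(\theta)]$, then it has at most one.
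\end{lemma}

\begin{proof}
In the first case $w=-y$ satisfies $\mathcal Lw\le kw^+(t-h)$ on $\R$, and $we^{-\lambda t}\to0$ at $-\infty$. If $w$ had a first zero, then $we^{-\lambda t}$ would attain a positive maximum before it, contrary to (T). So $x<\kappa$, and Lemma \ref{shape}(i) excludes critical points.

In the second case, suppose that $s_1$ exists and that $x$ later returns to $\kappa$. Put
\[
x_{\min}=\min_{t\ge s_1}x(t)\in(0,\kappa],\qquad\kappa'=\min\{\kappa,g(x_{\min})\}\ge x_{\min},\qquad w=x-\kappa' .
\]
We check that $\Gamma\ge\kappa'-kw^+$ on $[s_1-h,\infty)$. Before the first crossing of $\kappa$ we have $\Gamma\ge\kappa$ there, by Lemma \ref{shape}(i) and unimodality. Afterwards, $\Gamma\ge\kappa'$ wherever $x\le\kappa$. Wherever $x>\kappa$, we have $\Gamma\ge\kappa-k(x-\kappa)\ge\kappa'-kw$.

Hence $\mathcal Lw\le kw^+(t-h)$ for $t\ge s_1$. Let $t'$ be the first zero of $w$ after $s_1$. The positive maximum of $we^{-\lambda t}$ over $(-\infty,t']$ is attained at a point where $w'<0$, and so to the right of $s_1$. This contradicts (T). Thus $x$ crosses $\kappa$ only once, and Lemma \ref{shape}(ii) gives $N=1$.
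\end{proof}

\noindent\textbf{Proof of (i).}
By Proposition \ref{known}(iii), $k=|g'(\kappa)|\le K(c)$. The graph of $g$ over $[\theta,g(\theta)]$ has at most two segments. So $g$ is linear with slope $-k$ on $[\theta,\kappa]$ or on $[\kappa,g(\theta)]$. In either case one of the hypotheses of Lemma \ref{one} holds. \qed

\medskip
\noindent\textbf{Proof of (ii).}
Fix $k_2\in(K(c_*),1)$, and consider the parameter set
\[
\mathcal P=\{(r,c,c'):\ 0\le r\le1,\ \ c_*\le c\le c'<\infty\}.
\]
Let $f$ be the odd continuous function with slope $-K(c')$ on $(-r,r)$ and slope $-k_2$ outside this interval. Put $g(x)=\min\{k_1x,\,1+f(x-1)\}$ on $[0,2]$, and $g(x)=2g(2)/x$ for $x>2$. This function has at most four segments over $[0,g(\theta)]$. It belongs to $\mathcal G$, because $k_2<1$.

As $k_2<1<k_H$, Lemma \ref{conv} shows that all semi-wavefronts are wavefronts, so a) holds. We have $N=\infty$ for $r=0$, by Proposition \ref{known}(iii). We have $N=0$ for $r=1$, by Lemma \ref{one}.

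We claim that if $N(\pi_0)<\infty$ at some $\pi_0\in\mathcal P$, then $N\le N(\pi_0)+1$ near $\pi_0$. At $\pi_0$ we have $r>0$. Choose $T>h$ beyond the last zero of $y$, with $|y|<r$ on $[T-h,T]$. By Lemma \ref{uniq}(ii), this inequality and the number of zeros before $T$ persist for nearby parameters. By \eqref{sys}, the number $\bar y=\sup_{t\ge T-h}|y(t)|$ satisfies
\[
\bar y\le\max\Big\{\max_{[T-h,T]}|y|,\ k_2\bar y\Big\}.
\]
Hence $\bar y<r$, and $\mathcal Ly=K(c')y(t-h)$ for $t\ge T$, where $K(c')\le K(c)$.

Suppose that there are two zeros $t_j,t_{j+1}>T$. The maximum of $\sigma_jye^{-\lambda t}$ over $[t_j,t_{j+1}]$ is attained at some $s>s_j$, and $s-h>t_{j-1}$ by \eqref{inter}. This contradicts (T) and proves the claim.

The sets $U_j=\{N\ge j\}$ are open in $\mathcal P$, and the claim gives $\overline{U_{N_0+1}}\subset U_{N_0}$. Consider the segment $I=\{c=c'=c_*\}\subset\mathcal P$. The set $U_{N_0}\cap I$ is a non-empty, proper, relatively open subset of $I$, so it is not closed. It therefore differs from $\overline{U_{N_0+1}}\cap I$.

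Thus some point $(r,c_*,c_*)$ belongs to the open set $U_{N_0}\setminus\overline{U_{N_0+1}}$, on which $N=N_0$. Keep this $r$, which is positive, and take $c'=c^*$ slightly larger than $c_*$. Then $N=N_0$ for all $c\in[c_*,c^*]$, which is b). Since $g'(1)=-K(c^*)$, statement c) follows from Proposition \ref{known}(iii) and Lemma \ref{shape}. \qed

\begin{remark}
In the construction for Theorem \ref{main}, the inequality $c^*\ge c_\flat$ was used only to prove convergence to $\kappa$ for $c>c^*$. For arbitrary $h>0$ and $0<c_*<c^*$, statements a), b), c) therefore remain true if, for $c>c^*$, ``wavefront'' is read as ``semi-wavefront''. All the counting functions obtained above are non-decreasing in $c$. We do not know whether the number of extrema can decrease with the speed for some $g\in\mathcal G$.
\end{remark}

\end{document}
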